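\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\endpf{\hbox{\vrule height1.5ex width.5em}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\pf}[1]{\medskip{\it Proof of #1}:}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\bf Segre Varieties and the Embeddability of Real Algebraic
Hypersurfaces into Spheres and Hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

One way to understand a class of geometric objects is to realize its
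members inside a standard model. In CR geometry the models are the spheres
and, more generally, the hyperquadrics. Forstneri\v c [Fo] and Faran [Fa]
found that most strongly pseudoconvex real-analytic hypersurfaces do not
embed holomorphically into any sphere of finite dimension, although by the
work of Lempert [Le] the compact ones embed into the sphere of a Hilbert
space. Real-algebraic hypersurfaces behave differently. Webster [We] showed
that the Levi non-degenerate ones always embed transversally into a
hyperquadric of suitable dimension and signature. It is then natural to ask
how small the signature can be made and, above all, when the target can be
a sphere.

Huang--Zaitsev [HZa] and Ebenfelt--Son [ES] gave algebraic hypersurfaces no
piece of which embeds into a sphere. The first compact strongly pseudoconvex
examples are due to Huang--Xiao [HX], who built on Huang--Li--Xiao [HLX].
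These are special hypersurfaces of degree ten in $\CC^2$, obtained by
deforming a Kohn--Nirenberg domain, and the obstruction is a Segre variety
of a boundary point that enters the domain. In positive signature, the
Chern--Moser--Weyl tensor obstructs embeddings into hyperquadrics with the
same signature as the source ([HZh], [HZa]). Kossovskiy--Xiao [KX] proved
that a generic algebraic hypersurface has no transversal embedding into a
hyperquadric of a {\it fixed} dimension $N$ once its degree is large in
terms of $N$.

We strengthen the theorem of Huang--Xiao in two directions, in $\CC^n$ for
every $n\ge2$. First, non-embeddability is the rule. No piece of a Zariski
generic real hypersurface of degree $m\ge 3$ admits a non-constant
holomorphic map into a sphere of any dimension, and the bound $3$ is sharp.
More generally, no piece of a very general hypersurface of degree
$m\ge 2\ell+3$ maps transversally into a hyperquadric of signature $\ell$ of
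any dimension (Theorem \ref{generic}). For each $\ell$ we write down such
hypersurfaces that are compact, strongly convex and arbitrarily close to the
unit sphere (Theorem \ref{explicit}). For spherical targets they are
quartics. Thus the signature in Webster's theorem cannot be bounded, even
for small perturbations of $\Sp^3$. The obstruction here lies at infinity,
and it is present in cases where that of [HX] is not.

Second, when there are no points at infinity, we decide embeddability by a
necessary and sufficient condition. A compact strongly pseudoconvex
algebraic hypersurface $M$ of this kind has a rational embedding into a
sphere if and only if $Q_p\cap M=\{p\}$ for every $p\in M$, where $Q_p$ is
the Segre variety of $p$. Under a generic condition on the defining
polynomial, the same criterion governs all holomorphic embeddings (Theorem
\ref{criterion}). It follows that for an open dense set of such
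hypersurfaces, either the whole hypersurface embeds into a sphere or no
piece of it does. Both cases occur on open sets that accumulate at the unit
sphere (Theorem \ref{dichotomy}).

\section{Monodromy of algebraic maps into hyperquadrics}

Throughout, $n\ge 2$, and $e_1,\dots,e_n$ is the standard basis of $\CC^n$.
For $E\subset\CC^n$ put $E^*=\{\bar z: z\in E\}$, and for a holomorphic $f$
put $\bar f(\zeta)=\ov{f(\bar\zeta)}$. To a real-valued polynomial
$\rho(z,\bar z)$ we attach
$$M_\rho=\{\rho=0,\ d\rho\ne0\},\qquad
\M=\{(z,\zeta)\in\CC^{2n}:\rho(z,\zeta)=0\},$$
and the Segre varieties $Q_p=\{z:\rho(z,\bar p)=0\}$. Recall that
$q\in Q_p$ if and only if $p\in Q_q$. Through $p\mapsto(p,\bar p)$ we regard
$M_\rho$ as a maximally totally real submanifold of the smooth part of $\M$.
In particular, if $\rho$ is irreducible in $\CC[z,\zeta]$, it divides every
polynomial that vanishes on an open piece of $M_\rho$.

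For $0\le\ell<N$ let
$$\langle a,b\rangle_\ell=-\sum_{j=0}^{\ell}a_jb_j+\sum_{j=\ell+1}^Na_jb_j,
\qquad \HH^N_\ell=\{[Z]\in\PP^N:\langle Z,\bar Z\rangle_\ell=0\}.$$
Thus $\HH^N_0$ is the sphere $\Sp^{2N-1}\subset\CC^N$. Let $U$ be a
connected open set meeting $M_\rho$, and let $F:U\to\PP^N$ be holomorphic
with $F(U\cap M_\rho)\subset\HH^N_\ell$. One calls $F$ {\it totally
degenerate} if $F(U)\subset\HH^N_\ell$. Such a map is nowhere transversal to
$\HH^N_\ell$, and it is constant if $\ell=0$. Finally, for a real polynomial
$H=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$, we let $\nu(H)$ be the number
of negative eigenvalues of the Hermitian matrix $(c_{\alpha\beta})$.

\begin{definition}
A real polynomial $\rho$ is Segre regular if it is irreducible in
$\CC[z,\zeta]$ and satisfies the following.
\begin{itemize}
\item[{\rm(R1)}] $\rho(z,\cdot)$ is irreducible for all $z$ in a non-empty
Zariski open set.
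\item[{\rm(R2)}] For any complex algebraic hypersurfaces $B,S\subset\CC^n$
with $B$ irreducible, there is $(z,\zeta)\in\M$ with $z\in B$,
$\zeta\notin S$ and $\partial_\zeta\rho(z,\zeta)\ne0$.
\end{itemize}
\end{definition}

The next proposition rests on an idea of [HZa], which was applied to one
family in [HLX]: a loop around the branch locus is lifted to a loop in $\M$
whose second projection is contractible.

\begin{proposition}\label{monodromy}
Let $\rho$ be Segre regular, $S\subset\CC^n$ an algebraic hypersurface and
$p\in M_\rho\setminus S$. Let $f$ be a germ at $p$ of a holomorphic map into
$\CC^{N+1}$ that continues along all paths in $\CC^n\setminus S$. If
$\langle f,\bar f\rangle_\ell=0$ on $M_\rho$ near $p$, then any two branches
$f',f''$ of $f$ at $p$ satisfy
$$\langle f'(z),\ov{f''}(\zeta)\rangle_\ell=0\quad\hbox{on $\M$ near
$(p,\bar p)$.}$$
\end{proposition}

\pf{Proposition \ref{monodromy}} Put $X=\CC^n\setminus S$, and let $\M^\circ$
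be the smooth part of $\M\cap(X\times X^*)$. It is connected, since $\rho$
is irreducible. Let $\Gamma$ be the image of $\pi_1(\M^\circ,(p,\bar p))$ in
$\pi_1(X,p)\times\pi_1(X^*,\bar p)$. The identity holds for $f'=f''=f$ and
persists under continuation in $\M^\circ$. It therefore suffices to show
that $\Gamma$ is the whole product.

The projection $\M^\circ\to X$ is dominant, and its generic fiber is
connected by (R1). Over a Zariski open set $X_0\neq\emptyset$ it is a
topological fiber bundle [Ve], and $\pi_1(X_0)\to\pi_1(X)$ is onto. Hence
$\Gamma$ projects onto $\pi_1(X,p)$, and so
$\Gamma_1=\{\gamma:(\gamma,1)\in\Gamma\}$ is normal in $\pi_1(X,p)$.

Let $B$ be an irreducible component of $S$. Apply (R2) to $B$ and $S^*$. The
implicit function theorem gives, near a point of $B$, a holomorphic map
$z\mapsto(z,\zeta(z))$ into the smooth part of $\M$, with $\zeta(z)$ in a
ball contained in $X^*$. This map lifts a small circle around $B$, at a
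smooth point of $S$, to a loop in $\M^\circ$ with contractible second
projection. Joining the loop to $(p,\bar p)$ in $\M^\circ$, we find that
$\Gamma_1$ contains a meridian of $B$. Since $\CC^n$ is simply connected,
$\pi_1(X,p)$ is normally generated by one meridian for each component of
$S$. Thus $\pi_1(X,p)\times1\subset\Gamma$. The involution
$(z,\zeta)\mapsto(\bar\zeta,\bar z)$ of $\M^\circ$ gives
$1\times\pi_1(X^*,\bar p)\subset\Gamma$. $\endpf$

\medskip
We combine this with two known results. By a theorem of Huang [Hu], a local
holomorphic map from a strongly pseudoconvex real-algebraic hypersurface in
$\CC^n$, $n\ge2$, into another one in $\CC^N$, $N\ge n$, is algebraic. By a
theorem of Mir [Mi, Theorem 1.3], a germ of a holomorphic map sending a
smooth real-algebraic hypersurface into a real-algebraic set agrees, to any
prescribed order, with a germ of an algebraic map having the same property.
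(For minimal hypersurfaces this goes back to Meylan--Mir--Zaitsev; see
[Mi].)

\begin{proposition}\label{rational}
Let $\rho$ be Segre regular.

{\rm(I)} Every holomorphic map sending a strongly pseudoconvex open piece of
$M_\rho$ into a sphere is rational.

{\rm(II)} Suppose that an open piece of $M_\rho$ is sent into $\HH_\ell^N$
by a holomorphic map that is not totally degenerate. Then $\rho$ divides a
real polynomial $H\not\equiv0$ with $\nu(H)\le\ell+1$.
\end{proposition}

\pf{Proposition \ref{rational}} (I) The map $F$ is algebraic by Huang's
theorem, so it continues along all paths off an algebraic hypersurface $S$.
Choose $p\notin S$ in the given piece and apply Proposition \ref{monodromy}
to $f=(1,F)$. All pairs of branches satisfy $F'\cdot\ov{F''}=1$ on $M_\rho$
near $p$. Hence $\|F'-F''\|^2=0$ there, and $F'\equiv F''$. A single-valued
algebraic map is rational.

(II) Lift the map locally to a map $f$ into $\CC^{N+1}$. The function
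$\langle f,\bar f\rangle_\ell$ vanishes on $M_\rho$, but not identically. By
Mir's theorem we may replace $f$ by an algebraic germ with both properties.
Move the base point off its singular locus, and let $f^{(1)},\dots,f^{(r)}$
be the distinct branches of $f$. Choose a linear form $\lambda$ such that
the germs $\theta_a=\lambda(f^{(a)})$ are distinct. The maps
$$g_i=\sum_{a=1}^r\theta_a^{\,i}f^{(a)},\qquad 0\le i<r,$$
are single-valued and algebraic, hence rational. By Proposition
\ref{monodromy}, all the functions
$\langle g_i(z),\bar g_j(\zeta)\rangle_\ell$ vanish on $\M$ near the base
point. They do not all vanish identically, because inverting the Vandermonde
matrix expresses $f$ as a combination of the $g_i$ with meromorphic
coefficients. By polarization, some combination $g$ of the $g_i$ with
constant coefficients has $\langle g,\bar g\rangle_\ell\not\equiv0$. Clear
the denominators of $g$ and take $H=\langle g,\bar g\rangle_\ell$. $\endpf$

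\section{Non-embeddability of generic real algebraic hypersurfaces into
hyperquadrics of a given signature}

The {\it leading form} of a polynomial in $(z,\bar z)$ is its homogeneous
part of highest total degree. In this section we show that the leading form
alone can prevent embeddings, whatever the lower order terms are.

\begin{theorem}\label{generic}
Let $n\ge2$, $\ell\ge0$ and $m\ge2\ell+3$. In the space of real homogeneous
polynomials of degree $m$ on $\CC^n$ there is a countable union
$\mathcal E$ of proper real-algebraic subsets with the following property.
If $\rho$ has degree $m$ and its leading form is not in $\mathcal E$, then,
for every $N$, every holomorphic map sending an open piece of $M_\rho$ into
$\HH^N_\ell$ is totally degenerate.

For $\ell=0$, one can take for $\mathcal E$ a single proper real-algebraic
subset. Thus every holomorphic map sending an open piece of a Zariski
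generic real hypersurface of degree $m\ge3$ into a sphere is constant.
\end{theorem}

The last assertion fails for $m=2$. Indeed, an ellipsoid can be written as
$\|z\|^2+\re q(z)=1$ with $q$ holomorphic. The map $z\mapsto(z,i-iq(z))$
embeds it into $\{\mathrm{Im}\,w=\|z\|^2\}$, which is a sphere minus a
point.

\begin{theorem}\label{explicit}
Let $n\ge2$, $\ell\ge0$ and $m=2\ell+4$, and fix a sufficiently small
$\kappa>0$. For every $\epsilon>0$, the equation
\begin{equation}\label{example}
\|z\|^2+\epsilon\Big(\|z\|^m+2\kappa\,\re\prod_{j=1}^m(z_1-j\bar z_2)\Big)=1
\end{equation}
defines a compact strongly convex hypersurface in $\CC^n$. For every $N$,
every holomorphic map sending an open piece of it into $\HH_\ell^N$ is
totally degenerate. As $\epsilon\to0$, these hypersurfaces converge to the
unit sphere in the $C^\infty$ topology.
\end{theorem}

We first read off Segre regularity from the leading form.

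\begin{proposition}\label{leadreg}
Let $\rho$ be a real polynomial of degree $m$ whose leading form $P$
satisfies the following:
\begin{itemize}
\item[{\rm(P1)}] $P(0,\cdot)$ is non-zero and square-free;
\item[{\rm(P2)}] $P(e_1,\cdot)$ is irreducible;
\item[{\rm(P3)}] $P(z,\cdot)\not\equiv P(0,\cdot)$ for every $z\ne0$.
\end{itemize}
Then $\rho$ is Segre regular.
\end{proposition}

\pf{Proposition \ref{leadreg}} For every $z$, the polynomial $\rho(z,\cdot)$
has degree $m$ and leading form $P(0,\cdot)$, so it is square-free. Among
polynomials with this leading form, irreducibility is a Zariski open
condition. Since $t^{-m}\rho(te_1,t\zeta)\to P(e_1,\zeta)$ as $t\to\infty$,
(P2) gives (R1). A non-constant factor of $\rho$ keeps its degree when $z$
is fixed, because $\rho$ does. Hence $\rho$ is irreducible.

Suppose that (R2) fails for $B$ and $S$. For $z\in B$, all regular points of
$\{\rho(z,\cdot)=0\}$ then lie in $S$, so $\rho(z,\cdot)$ divides a fixed
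defining polynomial of $S$. As its leading form is prescribed, there are
only finitely many possibilities for $\rho(z,\cdot)$, $z\in B$. Since
$n\ge2$, there are $z^k\in B$ with $t_k=\|z^k\|\to\infty$ and
$z^k/t_k\to z^\infty\ne0$. Then $t_k^{-m}\rho(z^k,t_k\zeta)$ tends to
$P(z^\infty,\zeta)$. It also tends to $P(0,\zeta)$, because the coefficients
of $\rho(z^k,\cdot)$ are bounded. This contradicts (P3). $\endpf$

\medskip
Leading forms are a familiar test for Hermitian sums of squares and their
quotients (compare [Da] and [PS2]). Here we use them to bound $\nu$ from
below on all multiples of $\rho$ at once.

\begin{proposition}\label{negative}
Let $\rho$ be a real polynomial of degree $m$ with leading form $P$. Assume
that $\tau\mapsto P(\tau e_1,e_2)$ has degree $m$, and let
$\tau_1,\dots,\tau_m$ be its roots. Let $H\not\equiv0$ be a real polynomial
divisible by $\rho$.

{\rm(I)} If $\det(\tau_i^{k_j})\ne0$ for all integers
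$0\le k_1<\dots<k_m$, then $\nu(H)\ge m/2$.

{\rm(II)} If $m\ge3$ and the $|\tau_i|$ are non-zero and distinct, then
$\nu(H)\ge2$.
\end{proposition}

\pf{Proposition \ref{negative}} Let $T$ be the leading form of $H$, and $e$
its degree. Then $P$ divides $T$. For $t>0$ the polynomials
$t^{-e}H(tz,t\bar z)$ all have $\nu(H)$ negative eigenvalues, and they tend
to $T$ as $t\to\infty$. Therefore $\nu(T)\le\nu(H)$.

Write $T=\sum T_a$, where $T_a$ has bidegree $(a,e-a)$ and is the conjugate
of $T_{e-a}$. The matrix of $T$ is the orthogonal sum of the matrices of
$T_a+T_{e-a}$ for $a>e/2$ and, if $e$ is even, that of $T_{e/2}$. The former
have trace zero, so each non-zero one has a negative eigenvalue. Thus
$T_a\ne0$ for at most $\nu(H)$ values $a>e/2$. Consequently
\begin{equation}\label{sparse}
T(\tau z,\zeta)=\sum_a\tau^aT_a(z,\zeta)
\end{equation}
has at most $2\nu(H)+1$ terms, with exponents symmetric about $e/2$. For
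$(z,\zeta)$ near $(e_1,e_2)$, it vanishes at the $m$ roots of
$P(\tau z,\zeta)$, which are close to the $\tau_i$.

In case (I), suppose that $2\nu(H)+1\le m$. Choose $k_1<\dots<k_m$
containing all the exponents in (\ref{sparse}). The corresponding
determinant remains non-zero near $(e_1,e_2)$. So all the $T_a$ vanish on an
open set, which is impossible. Hence $2\nu(H)\ge m$.

In case (II), suppose that $\nu(H)\le1$. Then (\ref{sparse}) has the form
$\tau^bq(\tau^k)$ with $k\ge1$ and $\deg q\le2$, and $q\not\equiv0$ for
generic $(z,\zeta)$. Its non-zero roots therefore have at most two different
moduli. This contradicts $m\ge3$. $\endpf$

\pf{Theorem \ref{generic}} In the complex space of forms of degree $m$ in
$(z,\zeta)$, conditions (P1) and (P2) together define a Zariski open set. It
contains $z_1^m+\sum\zeta_j^m$. Condition (P3) says that certain homogeneous
polynomials in $z$ have no common zero in $\PP^{n-1}$. So it is Zariski open
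as well, and it holds for $\sum z_j\zeta_j^{m-1}$. The real forms are
Zariski dense among the complex ones. Hence (P1)--(P3) hold off a proper
real-algebraic set of real forms.

The real-linear map $P\mapsto P(\tau e_1,e_2)$ is onto the space of complex
polynomials of degree at most $m$, since it sends
$2\,\re\sum c_az_1^a\bar z_2^{m-a}$ to $\sum c_a\tau^a$. For fixed
$k_1<\dots<k_m$, the square of $\det(\tau_i^{k_j})$ is a non-zero symmetric
polynomial in the roots. Multiplied by a power of $c_m$, it becomes a
non-zero polynomial in the $c_a$. Thus the hypothesis of Proposition
\ref{negative}(I) holds off a countable union of proper real-algebraic sets.
The hypothesis of (II) fails only on a semi-algebraic set with empty
interior, and such a set lies in a proper real-algebraic set.

Let $\mathcal E$ be the union of the exceptional set for (P1)--(P3) with
that for (I) if $\ell>0$, or with that for (II) if $\ell=0$. If
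$P\notin\mathcal E$, then $\rho$ is Segre regular, and every non-zero real
multiple $H$ of $\rho$ has $\nu(H)>\ell+1$. Proposition \ref{rational}(II)
completes the proof. $\endpf$

\pf{Theorem \ref{explicit}} Up to the factor $\epsilon$, the leading form is
$$P(z,\zeta)=(z\cdot\zeta)^{m/2}+\kappa\prod_{j=1}^m(z_1-j\zeta_2)
+\kappa\prod_{j=1}^m(\zeta_1-jz_2).$$
The real Hessian of $\|z\|^m$ is at least $m\|z\|^{m-2}$ times the identity.
By homogeneity, $P(z,\bar z)$ is convex and non-negative for small $\kappa$.
This gives compactness, strong convexity and convergence to the sphere.

Next, $P(0,\zeta)=\kappa(\zeta_1^m+m!\,\zeta_2^m)$, which gives (P1). We
have $P(e_1,\zeta)=a(\zeta_1)+\kappa b(\zeta_2)$, where
$a(t)=t^{m/2}+\kappa t^m$ and $b(t)=\prod(1-jt)$. The critical values of $a$
are $0$ and $-1/(4\kappa)$. Those of $b$ are non-zero and independent of
$\kappa$. For small $\kappa$ the plane curve $a+\kappa b=0$ is therefore
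non-singular, and by (P1) it is non-singular at infinity too. So it is
irreducible, and (P2) holds. Since $m/2<m-1$, the part of $P$ of degree
$m-1$ in $\zeta$ is $cz_1\zeta_2^{m-1}+c'z_2\zeta_1^{m-1}$ with $cc'\ne0$.
Thus $P(z,\cdot)\equiv P(0,\cdot)$ forces $z_1=z_2=0$, and then
$z\cdot\zeta\equiv0$. This proves (P3).

Finally, $P(\tau e_1,e_2)=\kappa\prod(\tau-j)$. By Descartes' rule of signs,
a non-zero real polynomial with at most $m$ terms has fewer than $m$
positive roots. Hence all the determinants in Proposition \ref{negative}(I)
are non-zero. Since $m/2>\ell+1$, the theorem follows from Propositions
\ref{leadreg}, \ref{negative} and \ref{rational}(II). $\endpf$

\section{A criterion for the embeddability of compact strongly pseudoconvex
real algebraic hypersurfaces into spheres}

We now exclude the obstruction at infinity. Call a real polynomial $\rho$
{\it admissible of bidegree $(d,d)$} if the following hold:
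\begin{itemize}
\item $\rho$ is irreducible in $\CC[z,\zeta]$ and has degree $d$ in $z$;
\item its part of bidegree $(d,d)$ is positive for $z\ne0$;
\item $M=\{\rho=0\}$ is a non-empty connected strongly pseudoconvex
hypersurface on which $d\rho\ne0$.
\end{itemize}
Write $Z=(Z_0,Z')\in\CC\times\CC^n$ and
$\wt\rho=|Z_0|^{2d}\rho(Z'/Z_0,\ov{Z'/Z_0})$. Up to sign, the second
condition says that $\wt\rho$ has no zeros on the hyperplane at infinity of
$\PP^n$. The set $D=\{\rho<0\}$ is a bounded strongly pseudoconvex domain
with boundary $M$.

D'Angelo asked whether a positive polynomial on a strongly pseudoconvex
algebraic boundary must agree there with a Hermitian sum of squares.
Putinar--Scheiderer [PS1] showed that it need not, the obstruction being two
distinct points $p,q\in M$ with $q\in Q_p$ (see also [DP] and [PS2]). Such
pairs are also the source of the obstruction in [HX]. We prove that for
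admissible $\rho$ there is no other obstruction. A holomorphic embedding of
$M$ into a sphere means a holomorphic embedding of a neighborhood of $M$
that sends $M$ into the sphere.

\begin{theorem}\label{criterion}
For an admissible $\rho$, the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $Q_p\cap M=\{p\}$ for every $p\in M$.
\item[{\rm(b)}] Every real polynomial positive on $M$ agrees on $M$ with a
finite sum $\sum|f_j|^2$, where the $f_j$ are rational functions of $z$
without poles on $\ov D$.
\item[{\rm(c)}] For some $N$, a rational map embeds a neighborhood of
$\ov D$ holomorphically into $\CC^N$ and sends $M$ into $\Sp^{2N-1}$.
\end{itemize}
If $\rho$ is Segre regular, they are also equivalent to
\begin{itemize}
\item[{\rm(d)}] $M$ has a holomorphic embedding into some sphere.
\end{itemize}
If {\rm(a)} holds and $\ov D$ is polynomially convex, the functions in
{\rm(b)} and the map in {\rm(c)} can be taken to be polynomial.
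\end{theorem}

We shall see in Section 5 that a Zariski generic admissible $\rho$ is Segre
regular. The main work is to show that (a) implies (b). We approximate a
positive function by sums of squares on a complex neighborhood of $M$ in
$\M$, and then absorb the error into finitely many further squares. The
argument gives no bound for $N$.

We begin with two facts that do not use (a). The first is this:
\begin{equation}\label{miss}
\begin{array}{c}
\hbox{if an algebraic hypersurface $Y\subset\CC^n$ meets $M$ only inside an}\\
\hbox{algebraic set $I$ of codimension at least two, then
$Y\cap D=\emptyset$.}
\end{array}
\end{equation}
Indeed, we may take $Y$ irreducible. Then $Y\setminus I$ is connected,
unbounded and disjoint from $M$, so it misses $D$. As it is dense in $Y$,
(\ref{miss}) follows.

For the second, let $L_p$ be the complex Hessian of $\rho$ at $p$. Expanding
$\rho(z,\bar z)-\rho(z,\bar p)-\rho(p,\bar z)+\rho(p,\bar p)$ and
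$\rho(z,\bar p)$ about $p$ gives, for $z,p\in M$,
$$-2\,\re\rho(z,\bar p)=L_p(z-p)+O(\|z-p\|^3),\quad
\rho(z,\bar p)=\partial\rho_p(z-p)+O(\|z-p\|^2).$$
By strong pseudoconvexity, $L_p+K|\partial\rho_p|^2$ is positive definite on
$\CC^n$ for large $K$, uniformly in $p\in M$. Hence there are $K,c,r_0>0$
such that
\begin{equation}\label{levi}
-2\,\re\rho(z,\bar p)+K|\rho(z,\bar p)|^2\ge c\|z-p\|^2
\end{equation}
for $z,p\in M$ with $\|z-p\|\le r_0$. The constants can be kept fixed under
small perturbations of $\rho$ among polynomials of bounded degree. By
compactness, {\it condition {\rm(a)} is therefore stable under such
perturbations}, provided the zero set stays near $M$. Neither irreducibility
nor the condition at infinity enters this remark.

In particular, the hypersurfaces (\ref{example}) satisfy (a) for small
$\epsilon$. So they are not detected by the obstruction of [HX], and the
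condition at infinity cannot be dropped from Theorem \ref{criterion}.

\medskip
{\it From here through Proposition \ref{absorb}, we assume that $\rho$ is
admissible and satisfies {\rm(a)}.} By (\ref{miss}), $Q_p$ misses $D$ for
$p\in M$. By symmetry, $Q_w$ misses $M$ for $w\in D$, and then it misses
$\ov D$ by (\ref{miss}). That is,
\begin{equation}\label{diag}
\M\cap(\ov D\times\ov D^*)=\{(p,\bar p):p\in M\}.
\end{equation}
By (a), we can enlarge $K$ so that (\ref{levi}) holds on all of $M\times M$.
Define
$$g_p(z)=\frac1{1-K\rho(z,\bar p)},\qquad p\in M.$$
Then (\ref{levi}) becomes
\begin{equation}\label{peak}
|g_p(z)|^2\le\frac1{1+cK\|z-p\|^2},\qquad z,p\in M.
\end{equation}
The poles of $g_p$ miss $M$, and so they miss $\ov D$ by (\ref{miss}). The
maximum principle gives $|g_p|\le1$ on $\ov D$. Let $W$ be the open
$\delta$-neighborhood of $\ov D$, with $\delta$ so small that
$1-K\rho(z,\bar p)\ne0$ for $(z,p)\in\ov W\times M$.

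\begin{proposition}\label{convex}
There is a holomorphic polynomial $h$ without zeros on $\ov D$ such that
$\ov D$ is convex in $V=\{h\ne0\}$ with respect to the algebra
$A=\CC[z,1/h]$.
\end{proposition}

\pf{Proposition \ref{convex}} If $z$ lies at distance $t$ from $p\in M$ on
the outer normal, then $\rho(z,\bar p)=t\|\partial\rho_p\|+O(t^2)$. After
decreasing $\delta$, every $z\in\ov W\setminus\ov D$ thus satisfies
$|g_p(z)|>1$ for some $p\in M$. Choose $p_1,\dots,p_k\in M$ with
$\max_j|g_{p_j}|>1$ on $\partial W$, and put
$h=\prod_j(1-K\rho(z,\bar p_j))$.

The map $(z,1/h)$ identifies $V$ with a closed algebraic submanifold of
$\CC^{n+1}$, and the $A$-hull $\widehat D$ of $\ov D$ with a polynomial
hull. By the Oka--Weil theorem, functions holomorphic near $\widehat D$ are
uniform limits on $\widehat D$ of elements of $A$. Since $g_{p_j}\in A$, the
hull misses $\partial W$. Approximating the function equal to $0$ on $W$ and
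to $1$ off $\ov W$, we get $\widehat D\subset W$. Approximating $g_p$, we
then get $|g_p|\le1$ on $\widehat D$ for every $p\in M$. Hence
$\widehat D=\ov D$. $\endpf$

\medskip
Fix such an $h$, taking $h=1$ if $\ov D$ is polynomially convex. By the
usual compactness argument, every neighborhood of $\ov D$ contains a compact
polyhedron
\begin{equation}\label{poly}
\Pi=\{z\in V:|f_i(z)|\le1,\ 1\le i\le s\},
\end{equation}
where $f_1,\dots,f_s$ generate the algebra $A$ and $|f_i|<1$ on $\ov D$.

Let $\Sigma$ be the cone of finite sums of functions $|f|^2$ with $f\in A$,
and let $R=\Sigma-\Sigma$. Then $R$ contains all real polynomials, and its
elements complexify to holomorphic functions on $V\times V^*$. For
$a,b\in R$, write $a\preceq b$ if $b-a$ agrees {\it on $M$} with an element
of $\Sigma$. This relation is transitive, and it is preserved by addition
and by multiplication by elements of $\Sigma$.

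The next step is related to Lempert's infinite sums of squares [Le]. Its
proof is a Gaussian approximation of the type used by Weierstrass and by
Baouendi--Treves [BT].

\begin{proposition}\label{approx}
If $\varphi\in R$ is positive on $M$, then there are $\sigma_k\in\Sigma$
converging to $\varphi$ uniformly on a neighborhood of $M$ in $\M$.
\end{proposition}

\pf{Proposition \ref{approx}} Put $\mu=2n-1$. For $x=(z,\zeta)$ and
$y=(w,\omega)$ in $\M$ near $M$, define the holomorphic function
$$G(x,y)=\frac1{(1-K\rho(z,\omega))(1-K\rho(w,\zeta))}.$$
It is symmetric and $G(x,x)=1$. For $y=(p,\bar p)\in M$ it equals
$g_p(z)\bar g_p(\zeta)$, so on $M\times M$ it is positive and obeys
(\ref{peak}). Let $dS$ be the surface measure. For a real-analytic function
$\psi$ on $M$, set
$$T_k\psi(x)=k^{\mu/2}\int_MG(x,y)^k\psi(y)\,dS(y).$$

We claim that the $T_k\psi$ are bounded, uniformly in $k$, on a neighborhood
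in $\M$ of each $p\in M$. Take holomorphic coordinates on $\M$, centered at
$p$, in which $M$ is $\RR^\mu$. The function $-\log G$ is symmetric and
vanishes on the diagonal, so it vanishes there to second order. Thus
$$-\log G(x,y)=(y-x)^tB(x,y)(y-x)$$
with $B$ a holomorphic symmetric matrix. By (\ref{peak}), $B(0,0)$ is real
and positive definite, and a real linear change of coordinates makes it the
identity. Choose $a>0$ such that $\|B-\mathrm{Id}\|\le1/2$ for
$\|x\|,\|y\|\le3a$, and such that $\psi\,dS$ extends to a holomorphic
$\mu$-form on $\|y\|\le3a$. Let $\chi:\RR^\mu\to[0,1]$ be smooth, equal to
$1$ for $\|t\|\le a$ and supported in $\|t\|<2a$.

Let $x=\xi+i\eta$ be small. By Stokes' theorem, we may replace the part
$\{\|t\|\le2a\}$ of $M$ in the integral by the contour $y=t+i\chi(t)\eta$.
For $\|t\|\le a$, the vector $y-x=t-\xi$ is real, so
$|G(x,y)|\le e^{-\|t-\xi\|^2/2}$. This part contributes at most a constant
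times
$$k^{\mu/2}\int_{\RR^\mu}e^{-k\|t-\xi\|^2/2}\,dt=(2\pi)^{\mu/2}.$$
When $x=0$, the rest of the contour lies in a compact subset of
$M\setminus\{p\}$, where $G(p,\cdot)<1$. By continuity, $|G|\le\theta<1$ on
the rest of the contour for all small $x$. Its contribution is
$O(k^{\mu/2}\theta^k)$, and the claim follows.

For $x\in M$, Laplace's method gives $T_k\psi(x)\to J(x)\psi(x)$, where
$J>0$ does not depend on $\psi$. Since $M$ is a uniqueness set in $\M$,
Vitali's theorem shows that $T_k\psi$ converges uniformly on a neighborhood
of $M$. Taking $\psi=1$, we see that $J$ is real-analytic. Taking
$\psi=\varphi/J>0$, we get $T_k\psi\to\varphi$ uniformly near $M$ in $\M$.

Now fix a polyhedron $\Pi\subset W$ as in (\ref{poly}). For each $k$, the
function $T_k\psi$ is a uniform limit on $\Pi\times\Pi^*$ of Riemann sums
$\sum_jc_jg_{p_j}(z)^k\bar g_{p_j}(\zeta)^k$ with $c_j>0$. By the Oka--Weil
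theorem, each $g_{p_j}^k$ is a uniform limit on $\Pi$ of elements of $A$. So
some $\sigma_k\in\Sigma$ is within $1/k$ of $T_k\psi$ on $\Pi\times\Pi^*$.
$\endpf$

\medskip
The condition at infinity is used only in the following step, which replaces
the archimedean property of [PS1] and [PS2]. We need the theorem of Quillen
[Qu] and Catlin--D'Angelo [CD]: if a real bihomogeneous polynomial on
$\CC^{n+1}$ is positive away from the origin, then its product with
$\|Z\|^{2j}$ is a sum of squared moduli of holomorphic polynomials for all
large $j$.

\begin{proposition}\label{unit}
There is $u\in\Sigma$ with the following property. If $f_1,\dots,f_s\in A$
and $|f_i|<1$ on $M$, then there is a constant $C$ such that
$|f^\alpha|^2\preceq Cu$ for all multi-indices $\alpha$.
\end{proposition}

\pf{Proposition \ref{unit}} Let $\varphi$ be a real polynomial positive on
$M$, and let $\wt\varphi$ be its homogenization of bidegree $(k,k)$ for some
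large $k\ge2d$. The zero set of $\wt\rho$ in $\PP^n$ is exactly $M$. By
compactness, $\wt\varphi+C\wt\rho^{\,2}\|Z\|^{2k-4d}$ is positive for
$Z\ne0$ when $C$ is large. Applying the theorem just quoted and setting
$Z_0=1$, we get $0\preceq(1+\|z\|^2)^j\varphi$ for all large $j$.

Apply this to $\varphi=|h|^{2l}(1-|f_i|^2)$, where $l$ is such that all the
$h^lf_i$ are polynomials, and multiply by $|h|^{-2l}\in\Sigma$. We obtain
$v=(1+\|z\|^2)^j$ with $|f_i|^2v\preceq v$ for all $i$. Since
$v-1\in\Sigma$, induction on $|\alpha|$ gives
\begin{equation}\label{powers}
|f^\alpha|^2\preceq|f^\alpha|^2v\preceq v\qquad\hbox{for all }\alpha.
\end{equation}
Completing a square also gives, for $c\in\CC$,
\begin{equation}\label{cross}
\re(cf^\alpha\ov{f^\beta})\preceq
\frac{|c|}2\big(|f^\alpha|^2+|f^\beta|^2\big).
\end{equation}
First take for the $f_i$ a fixed set of generators of $A$, scaled so that
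$|f_i|<1$ on $M$, and let $u$ be the resulting $v$. By (\ref{powers}) and
(\ref{cross}), every $a\in R$ satisfies $a\preceq Cu$ for some $C$. In
particular this holds for the function $v$ attached to any other family, and
(\ref{powers}) finishes the proof. $\endpf$

\begin{proposition}\label{absorb}
Suppose that $a_k\in R$ tend to zero uniformly on a neighborhood $U$ of $M$
in $\M$. Then, for each $\epsilon>0$, we have $0\preceq a_k+\epsilon u$ for
all large $k$.
\end{proposition}

\pf{Proposition \ref{absorb}} We may assume that $U$ is smooth. By
(\ref{diag}), there is a polyhedron (\ref{poly}) with
$\M\cap(\Pi\times\Pi^*)\subset U$. Since the $f_i$ generate $A$, the map
$(z,\zeta)\mapsto(f(z),\bar f(\zeta))$ identifies $\M\cap(V\times V^*)$ with
a closed algebraic set $Y\subset\CC^{2s}$, and $a_k$ with the restriction to
$Y$ of a polynomial $P_k$. Let $\Delta$ be the open unit polydisc of
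$\CC^{2s}$. Then $Y\cap\Delta$ is a closed complex submanifold of $\Delta$,
and $P_k\to0$ uniformly on it. Fix $r<r'<1$ with $|f_i|<r$ on $M$.

By Cartan's Theorem B, restriction is a surjection
$\mathcal O(\Delta)\to\mathcal O(Y\cap\Delta)$ of Fr\'echet spaces. The open
mapping theorem provides $E_k\to0$ in $\mathcal O(\Delta)$ with $E_k=P_k$ on
$Y\cap\Delta$. Let $b_1,\dots,b_l$ generate the polynomial ideal of $Y$.
They generate the ideal sheaf of $Y\cap\Delta$, so Theorem B also gives
$E_k=P_k+\sum_jb_jH_{kj}$ with $H_{kj}\in\mathcal O(\Delta)$. Replace each
$H_{kj}$ by a Taylor polynomial of sufficiently high degree. This yields
{\it polynomials} that agree with $P_k$ on $Y$ and tend to zero uniformly on
$r'\ov\Delta$. If $c^k_{\alpha\beta}$ are their coefficients, the Cauchy
estimates give
$$\delta_k:=\sum_{\alpha,\beta}|c^k_{\alpha\beta}|\,r^{|\alpha|+|\beta|}
\longrightarrow0.$$
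On $M$ we have $a_k=\sum\re(c^k_{\alpha\beta}f^\alpha\ov{f^\beta})$, a finite
sum. Apply (\ref{cross}) and Proposition \ref{unit} to the functions
$f_i/r$. We get $-a_k\preceq C\delta_ku$, with $C$ independent of $k$.
$\endpf$

\pf{Theorem \ref{criterion}} Assume (a), and let $\varphi$ be a real
polynomial positive on $M$. Choose $\epsilon>0$ with $\varphi-\epsilon u>0$
on $M$. Proposition \ref{approx} gives $\sigma_k\in\Sigma$ such that
$a_k=\varphi-\epsilon u-\sigma_k$ tends to zero uniformly near $M$ in $\M$.
By Proposition \ref{absorb}, for large $k$,
$$0\preceq\sigma_k+(a_k+\epsilon u)=\varphi.$$
This is (b), with $f_j\in A$. If $\ov D$ is polynomially convex, then
$A=\CC[z]$.

Assume (b). For small $t>0$, write $1-t^2\|z\|^2=\sum_{j=1}^k|f_j|^2$ on
$M$. The map $(tz,f_1,\dots,f_k)$ gives (c). Clearly (c) implies (d).

Finally, let $F$ be an embedding as in (c), or as in (d) with $\rho$ Segre
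regular. In the second case $F$ is rational by Proposition
\ref{rational}(I). Write $F=\widehat F/F_0$ with polynomials $\widehat F$
and $F_0$, where $F_0$ has no zeros on $M$. Since $\rho$ is irreducible,
\begin{equation}\label{segre}
\widehat F(z)\cdot\ov{\widehat F(w)}=F_0(z)\ov{F_0(w)}\qquad
\hbox{whenever }\rho(z,\bar w)=0.
\end{equation}
If $p\in M$ and $q\in Q_p\cap M$, the unit vectors $F(p)$ and $F(q)$ thus
have inner product $1$. So $F(p)=F(q)$, and $p=q$ by injectivity. This
proves (a). $\endpf$

\section{A dichotomy between global embeddability and local
non-embeddability}

Theorem \ref{criterion} concerns embeddings of the whole of $M$, while [HX]
rules out maps defined on small pieces. Generically the two problems have
the same answer. Let $\A_d$ be the set of admissible polynomials of bidegree
$(d,d)$. It is open in the space of real polynomials of degree at most $d$
in $z$.

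\begin{theorem}\label{dichotomy}
Let $n,d\ge2$. There are disjoint open sets $\A_d^+,\A_d^-\subset\A_d$, with
dense union, such that the following hold.
\begin{itemize}
\item[{\rm(i)}] If $\rho\in\A_d^+$, then $M$ has a rational holomorphic
embedding into a sphere.
\item[{\rm(ii)}] If $\rho\in\A_d^-$, then every holomorphic map sending an
open piece of $M$ into a sphere is constant.
\end{itemize}
Each of the two sets contains polynomials defining strongly convex
hypersurfaces arbitrarily $C^\infty$-close to the unit sphere.
\end{theorem}

\begin{proposition}\label{smooth}
Let $\rho\in\A_d$, and suppose that the hypersurface
$\wt\M=\{\wt\rho(Z,\Xi)=0\}$ of $\PP^n\times\PP^n$ is non-singular. Then
$\rho$ is Segre regular.
\end{proposition}

\pf{Proposition \ref{smooth}} Let $\pi:\wt\M\to\PP^n$ be the first
projection. By generic smoothness, its generic fiber is a non-singular
hypersurface of degree $d$ in $\PP^n$, other than the hyperplane at
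infinity. Such a hypersurface is irreducible because $n\ge2$. This gives
(R1).

Since $\wt\M$ is a smooth ample divisor of dimension at least three, the
Lefschetz theorem for Picard groups [La, \S3.1] says that the restriction
$\mathrm{Pic}(\PP^n\times\PP^n)\to\mathrm{Pic}(\wt\M)$ is an isomorphism.
Also $H^1(\PP^n\times\PP^n,\mathcal O(k,l))=0$ for all $k,l$, by the
K\"unneth formula. Hence every effective divisor on $\wt\M$ is cut out by a
bihomogeneous polynomial.

Let $B,S$ be as in (R2). Let $b(Z)$ be the irreducible equation of the
closure $\wt B$ of $B$, and let $E$ be its divisor on $\wt\M$. Suppose that
$E=E_1+E_2$, with $E_i$ cut out by $b_i$ of bidegree $(k_i,l_i)$. Then
$l_1+l_2=0$, so both $b_i$ depend on $Z$ alone. As $\pi$ is onto, $b$ is a
constant multiple of $b_1b_2$, and one of the $b_i$ is constant. Thus $E$ is
reduced and irreducible.

The divisor $E$ projects onto $\wt B$. It also projects onto the second
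factor, since any two hypersurfaces of $\PP^n$ meet. A generic point of $E$
is therefore an affine point $(z,\zeta)$ with $z\in B$ and $\zeta\notin S$.
At such a point $\pi|_E$ is a submersion to $B$, and $d(b\circ\pi)\ne0$
because $E$ is reduced. So $\pi$ is a submersion there, which means that
$\partial_\zeta\rho(z,\zeta)\ne0$. $\endpf$

\medskip
The next proposition is a variant of the argument in [HX].

\begin{proposition}\label{inside}
Let $\rho$ be admissible and Segre regular. If $\rho(p,\bar q)=0$ for some
$p,q\in D$, then every holomorphic map $F$ sending an open piece of $M$ into
a sphere is constant.
\end{proposition}

\pf{Proposition \ref{inside}} By Proposition \ref{rational}(I),
$F=\widehat F/F_0$ with polynomials having no common factor, and
(\ref{segre}) holds. In particular $\|\widehat F\|=|F_0|$ on $M$. So
$\{F_0=0\}$ meets $M$ only in $I=\{\widehat F=0,\ F_0=0\}$, which has
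codimension at least two. By (\ref{miss}), $F_0$ has no zeros in $D$.
Through each point of $D$ there is a complex line missing $I$, and the
maximum principle on these lines gives $\|F\|\le1$ on $D$. By (\ref{segre}),
$F(p)\cdot\ov{F(q)}=1$. Hence $\|F\|$ attains its maximum at the interior
point $p$, and $F$ is constant. $\endpf$

\pf{Theorem \ref{dichotomy}} Let $\A_d^+$ consist of the $\rho\in\A_d$ that
satisfy (a). It is open by the remark following (\ref{levi}), and (i) holds
by Theorem \ref{criterion}. Let $\mathcal N$ consist of the $\rho\in\A_d$
that have a zero in $D\times D^*$. It is open by Hurwitz's theorem. Let
$\A_d^-$ be the part of $\mathcal N$ where $\wt\M$ is non-singular. By
Bertini's theorem, the last condition fails only on a proper real-algebraic
set, so $\A_d^-$ is open and dense in $\mathcal N$. Propositions
\ref{smooth} and \ref{inside} give (ii).

Suppose that $\rho\in\A_d\setminus\A_d^+$, so that $\rho(p,\bar q)=0$ for
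distinct $p,q\in M$. Take a complex affine function $\lambda$ with
$\lambda(p)=1$ and $\lambda(q)=0$, and put
$$\rho_t=\rho-t\big(|\lambda|^2+|1-\lambda|^2\big).$$
Then $\rho_t(p,\bar q)=0$ and $\rho_t(p,\bar p)=\rho_t(q,\bar q)=-t$. Thus
$\rho_t\in\mathcal N$ for small $t>0$. This proves density.

For the last assertion, consider
$$\rho^+=(\|z\|^2-1)(\|z\|^2+2)^{d-1},\qquad
\rho^-=(\|z\|^2-1)(2\|z\|^2+1)^{d-1}.$$
Both define the unit sphere, and both satisfy all the requirements of
admissibility except irreducibility. The first satisfies (a). The second has
$\rho^-(p,\bar q)=0$ for $p=-q=e_1/\sqrt2$. Generic small perturbations of
$\rho^\pm$ therefore lie in $\A_d^\pm$. $\endpf$

\begin{thebibliography}{HLX}

\bibitem[BT]{BT} M. S. Baouendi and F. Treves, A property of the functions
and distributions annihilated by a locally integrable system of complex
vector fields, Ann. of Math. 113 (1981), 387--421.

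\bibitem[CD]{CD} D. Catlin and J. D'Angelo, A stabilization theorem for
Hermitian forms and applications to holomorphic mappings, Math. Res. Lett. 3
(1996), 149--166.

\bibitem[Da]{Da} J. D'Angelo, Hermitian analogues of Hilbert's 17-th
problem, Adv. Math. 226 (2011), 4607--4637.

\bibitem[DP]{DP} J. D'Angelo and M. Putinar, Hermitian complexity of real
polynomial ideals, Internat. J. Math. 23 (2012).

\bibitem[ES]{ES} P. Ebenfelt and D. Son, On the existence of holomorphic
embeddings of strictly pseudoconvex algebraic hypersurfaces into spheres,
arXiv:1205.1237.

\bibitem[Fa]{Fa} J. Faran, The nonimbeddability of real hypersurfaces in
spheres, Proc. Amer. Math. Soc. 103 (1988), 902--904.

\bibitem[Fo]{Fo} F. Forstneri\v c, Embedding strictly pseudoconvex domains
into balls, Trans. Amer. Math. Soc. 295 (1986), 347--368.

\bibitem[Hu]{Hu} X. Huang, On the mapping problem for algebraic real
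hypersurfaces in the complex spaces of different dimensions, Ann. Inst.
Fourier 44 (1994), 433--463.

\bibitem[HLX]{HLX} X. Huang, X. Li and M. Xiao, Non-embeddability into a
fixed sphere for a family of compact real algebraic hypersurfaces,
arXiv:1405.0778.

\bibitem[HX]{HX} X. Huang and M. Xiao, Chern-Moser-Weyl tensor and
embeddings into hyperquadrics, arXiv:1606.09145.

\bibitem[HZa]{HZa} X. Huang and D. Zaitsev, Non-embeddable real algebraic
hypersurfaces, Math. Z. 275 (2013), 657--671.

\bibitem[HZh]{HZh} X. Huang and Y. Zhang, Monotonicity for the
Chern-Moser-Weyl curvature tensor and CR embeddings, Sci. China Ser. A 52
(2009), 2617--2627.

\bibitem[KX]{KX} I. Kossovskiy and M. Xiao, On the embeddability of real
hypersurfaces into hyperquadrics, arXiv:1509.01962.

\bibitem[La]{La} R. Lazarsfeld, Positivity in Algebraic Geometry I,
Springer, 2004.

\bibitem[Le]{Le} L. Lempert, Imbedding strictly pseudoconvex domains into a
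ball, Amer. J. Math. 104 (1982), 901--904; Imbedding Cauchy-Riemann
manifolds into a sphere, Internat. J. Math. 1 (1990), 91--108.

\bibitem[Mi]{Mi} N. Mir, Algebraic approximation in CR geometry, J. Math.
Pures Appl. 98 (2012); arXiv:1202.2463.

\bibitem[PS1]{PS1} M. Putinar and C. Scheiderer, Sums of Hermitian squares
on pseudoconvex boundaries, Math. Res. Lett. 17 (2010), 1047--1053.

\bibitem[PS2]{PS2} M. Putinar and C. Scheiderer, Quillen property of real
algebraic varieties, arXiv:1304.0947.

\bibitem[Qu]{Qu} D. Quillen, On the representation of Hermitian forms as
sums of squares, Invent. Math. 5 (1968), 237--242.

\bibitem[Ve]{Ve} J.-L. Verdier, Stratifications de Whitney et th\'eor\`eme
de Bertini-Sard, Invent. Math. 36 (1976), 295--312.

\bibitem[We]{We} S. M. Webster, Some birational invariants for algebraic
real hypersurfaces, Duke Math. J. 45 (1978), 39--46.

\end{thebibliography}
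\end{document}
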